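# Exact Statistics of Flooding in Regular Phase Space Islands

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the exact distribution of eigenstates on a regular island coupled to a chaotic sea described by a circular ensemble. It holds for any number of tori, any tunneling rates, and any size of the sea. It yields a necessary and sufficient criterion for regular states, whose sufficient part requires no assumption on the sea beyond an average over one phase. For island chains we obtain the weight distribution, the fraction of regular states, and the saturation of wave packets explicitly. This solves the random matrix model of flooding, previously studied numerically.

---

Semiclassical theory assigns each eigenstate of a system with a mixed phase space either to a regular torus or to the chaotic sea [1]. Dynamical tunneling undermines this assignment when the sea is large [2]. Bäcker, Ketzmerick, and Monastra [3] argued that a quantized torus with decay rate $\gamma$ carries a regular state only if $\gamma\tau_H<1$, where $\tau_H$ is the Heisenberg time of the sea. Otherwise chaotic states flood the torus.

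This criterion rests on a comparison of time scales. The transition itself was later described by a random matrix model, which reproduces the eigenstates of kicked maps [4] and the saturation of wave packets [5], and which enters the theory of level statistics [6]. Its predictions came from numerical diagonalization and from a $2\times2$ approximation. Exact results exist for a single doorway state in a chaotic background [7,8]. They do not cover island chains, where the number of regular states grows with the size of the sea and their resonances eventually overlap.

In this paper we solve the problem for an arbitrary island with $n$ regular basis states. The weight $W$ of an eigenstate in the island has the distribution

$$
P(W)=\frac{\tau_H}{\tau_H+n}\int_0^{2\pi}\frac{d\theta}{2\pi}
\left\langle (1+X)\,\delta\!\left(W-\frac{X}{1+X}\right)\right\rangle ,
\qquad X=\sum_i\tau_i(\theta)|x_i|^2 . \tag{1}
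$$

Here $\tau_i(\theta)$ are the proper delay times of the island at quasienergy $\theta$, and $x$ is a uniformly distributed unit vector in the sea. From Eq. (1) we prove that regular states persist if and only if

$$
\rho(\theta)\equiv\sum_i\tau_i(\theta)\gg\tau_H \tag{2}
$$

at the quasienergies carrying most of $\int\rho\,d\theta$. An isolated resonance has a peak $\rho\approx4/\gamma$, which gives back the criterion of Ref. [3]. For overlapping resonances the two criteria can differ by an arbitrarily large factor.

We consider a quantum map on $n$ regular and $N$ chaotic basis states, so that $\tau_H=N$, together with an ensemble of deformations,

$$
U=\begin{pmatrix}A&B\\ C&D\end{pmatrix},\qquad
U_\Omega=U\begin{pmatrix}1&0\\0&\Omega\end{pmatrix}. \tag{3}
$$

The unitary matrix $U$ is arbitrary. The $N\times N$ matrix $\Omega$ is drawn from the circular unitary ensemble ($\beta=2$) or, if $U=U^T$, from the circular orthogonal ensemble ($\beta=1$). Accordingly $x$ is complex or real. The block $A$ propagates the island when nothing returns from the sea, and it is the same for all $\Omega$. Its eigenvalues $e^{i\varepsilon_j-\gamma_j/2}$ define the decay rates. We assume $\gamma_j>0$, since states with $\gamma_j=0$ decouple exactly.

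Let $G(\theta)=(e^{i\theta}-A)^{-1}B$. The $\tau_i$ are the eigenvalues of $G^\dagger G$, and the nonzero ones are also those of $R=GG^\dagger$. From $BB^\dagger=1-AA^\dagger$ one finds

$$
R=(1-e^{-i\theta}A)^{-1}+\text{h.c.}-1,\qquad
\rho=\sum_j\rho_j,\qquad
\rho_j=\frac{\sinh(\gamma_j/2)}{\cosh(\gamma_j/2)-\cos(\theta-\varepsilon_j)} . \tag{4}
$$

Thus $\rho$ depends only on the resonances, even if $A$ is not normal. The moments of a random unit vector give

$$
\langle X\rangle=\frac{\rho}{N},\qquad
\operatorname{Var}X\le\frac{2}{\beta N^2}\sum_i\tau_i^2\le\frac2\beta\langle X\rangle^2 . \tag{5}
$$

We postpone the proof of Eq. (1) and first apply it to one torus in a transporting chain of $M$ islands. Then $n=M$, and $A$ is diagonal with a common rate $\gamma$ and equidistant phases $\varepsilon_l=(\alpha+2\pi l)/M$. We let $M,N\to\infty$ at fixed

$$
r=\frac MN,\qquad \kappa=\frac{\gamma\tau_H}{4}=\pi^2v^2,\qquad b=\frac{M\gamma}{2}=2r\kappa ,
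$$

where $v$ is the coupling strength of Ref. [4]. The Appendix proves that the Hermitian random matrix model of Refs. [4,5] has the same limit, for all $r>0$ and $v>0$.

With $\vartheta=M\theta-\alpha$, summing the Fourier series of the $\rho_l$ gives

$$
\rho=M\,\frac{\sinh b}{\cosh b-\cos\vartheta}
=M\sum_{l\in\mathbb Z}\frac{2b}{b^2+(\vartheta-2\pi l)^2}. \tag{6}
$$

Each $\rho_l/M$ tends to the corresponding term of the last sum. As the totals agree, this convergence holds in $\ell^1$. Writing $x$ as a normalized Gaussian vector, we conclude that $X$ converges in mean to

$$
Y=\sum_{l\in\mathbb Z}\frac{2rb\,\xi_l}{b^2+(\vartheta-2\pi l)^2}, \tag{7}
$$

with independent $\xi_l$ distributed as $\chi^2_\beta/\beta$. The product formula for $\cosh b-\cos\vartheta$ now yields

$$
\langle e^{-sY}\rangle=\left(\frac{\cosh b-\cos\vartheta}{\cosh q-\cos\vartheta}\right)^{\beta/2},
\qquad q=\sqrt{b^2+4rbs/\beta}. \tag{8}
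$$

We expand $(2\cosh q-2\cos\vartheta)^{-\beta/2}=\sum_{k\ge0}C_k^{(\beta/2)}(\cos\vartheta)\,e^{-(k+\beta/2)q}$ in Gegenbauer polynomials. Since $|C_k^{(\beta/2)}|\le k+1$ and $q\ge b>0$, the Laplace transform can be inverted term by term. Equation (1) becomes

$$
P(W)=\frac{p\big(W/(1-W)\big)}{(1+r)(1-W)^3},\qquad
p(Y)=r\sqrt{\frac{2\kappa}{\pi\beta Y^3}}\;e^{-\beta\kappa Y/2}
\sum_{k=0}^\infty c_k\left(k+\tfrac\beta2\right)
e^{-2r^2\kappa(k+\beta/2)^2/(\beta Y)}, \tag{9}
$$

where

$$
c_k=\int_0^{2\pi}\frac{d\vartheta}{2\pi}\,(2\cosh b-2\cos\vartheta)^{\beta/2}\,C_k^{(\beta/2)}(\cos\vartheta).
$$

For $\beta=2$ one has $c_k=2\cosh b$ for even $k$ and $c_k=-2$ for odd $k$. Equation (9) describes the whole transition. For $\kappa\to0$ it consists of peaks at $W=0$ and $W=1$. For $\kappa\to\infty$ it has a single peak at $r/(1+r)$ with variance $r/[\beta\kappa(1+r)^4]$.

How many regular states survive? Take $|\vartheta|\le\pi$ and put $\vartheta=b\zeta$. The term $l=0$ of Eq. (7) is $Y_0=\xi/[\kappa(1+\zeta^2)]$, and the other terms have total mean $O(rb)$. If $F$ is Lipschitz, then $(1+Y)F(Y/(1+Y))$ is Lipschitz in $Y$. For $F(0)=0$ this gives

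$$
\lim_{M\to\infty}\frac1M\Big\langle\sum_kF(W_k)\Big\rangle
=\frac\kappa\pi\int_{-\infty}^\infty d\zeta
\left\langle(1+Y_0)\,F\!\left(\frac{Y_0}{1+Y_0}\right)\right\rangle+O(r\kappa). \tag{10}
$$

The leading term does not contain $r$, which explains the universality seen in Ref. [4]. For $\beta=2$ the $\zeta$ integral of the density of $Y_0$ is Gaussian. For $\beta=1$ the substitution $\zeta=\sinh t$ produces Bessel functions. Hence for $r\to0$ the number of states with $W>1/2$, divided by $M$, is

$$
f_1=\frac{1}{\sqrt{2\pi^3}}\int_{\kappa/4}^\infty\frac{\kappa+4s}{\sqrt s}\,e^{-s}\,[K_0(s)+K_1(s)]\,ds,
\qquad
f_2=\operatorname{erfc}\sqrt\kappa+2\sqrt{\frac\kappa\pi}\,e^{-\kappa}. \tag{11}
$$

With $\Lambda=\ln(8/\kappa)-0.5772\ldots$, expansion of the Bessel functions gives

$$
1-f_1=\frac{\kappa^{3/2}}{\sqrt{2\pi^3}}\left[\frac43\Big(\Lambda+\frac23\Big)-\frac\kappa5\Big(\Lambda+\frac25\Big)+\dots\right]
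$$

for small $\kappa$, and $f_1\simeq(4/\pi)e^{-\kappa/2}$ for large $\kappa$. At $v=0.1$, $1/2\pi$, and $1$ these expansions give $0.977$, $0.927$, and $0.009$. The simulations of Ref. [4] found about 98%, 93%, and 1%.

A second check is provided by Kohler, Guhr, and Åberg [7]. They computed the overlap distribution of one doorway state with its energy shift neglected, as a weak-coupling approximation. Their function equals $W$ times the density in Eq. (10), which here arises as an exact limit at every $\kappa$.

Why does Eq. (1) hold? We describe the island as a scatterer and count eigenstates through its phase shifts, in the spirit of Refs. [9,10]. For any vector $u$ of the sea,

$$
U(Gu,\,u)=(e^{i\theta}Gu,\,Su),\qquad S(\theta)=D+CG(\theta). \tag{12}
$$

Since $U$ preserves scalar products,

$$
S(\theta')^\dagger S(\theta)=1+\big(1-e^{i(\theta-\theta')}\big)\,G(\theta')^\dagger G(\theta).
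$$

So $S$ is unitary, and $iS^\dagger\partial_\theta S=G^\dagger G$ is its time-delay matrix [11].

First let $\Omega=e^{i\phi}$ be a single phase. A vector $(a,e^{-i\phi}u)$ is an eigenstate of $U_\Omega$ with eigenphase $\theta$ exactly if $a=Gu$ and $Su=e^{i(\theta-\phi)}u$. By Rellich's theorem [12], $S(\theta)$ has orthonormal eigenvectors $u_j(\theta)$ and eigenvalues $e^{i(\theta-\phi_j(\theta))}$ which are analytic in $\theta$. Differentiation gives

$$
\frac{d\phi_j}{d\theta}=1+X_j,\qquad X_j=|Gu_j|^2,\qquad \sum_{j=1}^NX_j=\rho . \tag{13}
$$

The eigenstates at given $\phi$ correspond one to one to the pairs $(j,\theta)$ with $\theta\in[0,2\pi)$ and $\phi_j(\theta)=\phi$ modulo $2\pi$. Let $\theta_k$ be their eigenphases and $a_k$ their island components after normalization, so that $W_k=|a_k|^2$. Changing variables on each branch gives

$$
\int_0^{2\pi}\frac{d\phi}{2\pi}\sum_kF(\theta_k,a_k)
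=\int_0^{2\pi}\frac{d\theta}{2\pi}\sum_{j=1}^N(1+X_j)\,F\!\left(\theta,\frac{Gu_j}{\sqrt{1+X_j}}\right) \tag{14}
$$

for every bounded measurable $F$ that ignores the overall phase of $a$.

Degeneracies cause no ambiguity in the weights. Two branches either cross finitely often, which affects finitely many $\phi$, or coincide. In the second case differentiation shows that $G^\dagger G$, compressed to their common eigenspace, is a multiple of the identity. All states of that eigenspace then have the same $W$.

We now apply Eq. (14) to $U_\Omega$ in place of $U$ and average over the circular ensemble. As $e^{i\phi}\Omega$ has the same distribution as $\Omega$, the $\phi$ integral drops out. On the right, the $u_j$ become the eigenvectors of $\Omega S(\theta)$, with $G$ and $S$ those of $U$. For $\beta=2$ this matrix is Haar distributed, so a randomly chosen eigenvector is uniform on the complex sphere.

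For $\beta=1$ the matrix $S$ is symmetric and has a symmetric unitary square root $T$, as used in Ref. [13]. Then $T\Omega T$ again belongs to the orthogonal ensemble. Its eigenvectors $x=Tu_j$ can therefore be taken real and are uniformly distributed. Complex conjugation of Eq. (12), with $\bar U=U^{-1}$, gives $G\bar S=e^{-i\theta}\bar G$. It follows that $e^{i\theta/2}GT^{-1}$ is real. In both cases we arrive at

$$
\Big\langle\sum_kF(\theta_k,a_k)\Big\rangle
=N\int_0^{2\pi}\frac{d\theta}{2\pi}\left\langle(1+X)\,F\!\left(\theta,\frac{\Gamma x}{\sqrt{1+X}}\right)\right\rangle,
\qquad X=|\Gamma x|^2 . \tag{15}
$$

Here $\Gamma$ is any $n\times N$ matrix with $\Gamma\Gamma^\dagger=R(\theta)$, taken real for $\beta=1$. This proves Eq. (1), and it also gives the joint law of the amplitudes on all tori.

For $F$ quadratic in $a$, Eq. (15) is a spectral averaging formula of a known type [14]. Its new content lies in the higher moments, which measure flooding. The measure on the right has the form of a Scrooge ensemble [15]. Gaussian amplitudes with Breit–Wigner variances are familiar from other deformed ensembles [16].

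We turn to the criterion (2). The mixing of island and sea is measured by

$$
\mu=\sum_kW_k(1-W_k).
$$

Since $\sum_kW_k=n$, the number of states with $W>1/2$ differs from $n$ by at most $2\mu$. For $F=W(1-W)$ the summand on the right of Eq. (14) is $X_j/(1+X_j)$, which is concave. Equation (13) thus gives

$$
\int_0^{2\pi}\frac{d\phi}{2\pi}\,\mu\;\le\;
J\equiv\int_0^{2\pi}\frac{d\theta}{2\pi}\,\frac{\tau_H\,\rho}{\tau_H+\rho}
\;\le\;\sum_j\sqrt{\frac{\gamma_j\tau_H}{4+\gamma_j\tau_H}} . \tag{16}
$$

The last step uses subadditivity in $\rho$. A single $\rho_j$ contributes $[1+2\coth(\gamma_j/2)/\tau_H+\tau_H^{-2}]^{-1/2}$, and $\coth(\gamma_j/2)\ge2/\gamma_j$.

Equation (16) involves no random matrix. It holds for every quantum map and every choice of regular subspace, for instance the inner tori with all other states counted as sea. It is also sharp. Let $n=1$, and let the sea be a cyclic shift in which one link passes the island. Then $S$ is a cyclic shift with one extra phase, so all $X_j$ equal $\rho/N$ and the first inequality is an equality. The second becomes one for $N\to\infty$ at fixed $\gamma\tau_H$.

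For a chaotic sea the converse holds. The Cauchy–Schwarz inequality gives $\langle X/(1+X)\rangle\ge\langle X\rangle^2/\langle X+X^2\rangle$, and with Eqs. (5) and (15),

$$
\frac{\beta}{\beta+2}\,J\le\langle\mu\rangle\le J . \tag{17}
$$

Along any sequence of systems, therefore, $\langle\mu\rangle/n\to0$ if and only if $\rho/\tau_H\to\infty$ in probability with respect to $\rho\,d\theta/(2\pi n)$. This is the precise meaning of Eq. (2).

As an example take $M$ identical non-transporting islands, with $A=e^{i\varepsilon-\gamma/2}$ times the identity. Then $\rho=M\rho_1$ and $J/M\le\sqrt{\gamma/4r}$. For $\gamma\ll r$ nearly all regular states survive at every system size, although $\gamma\tau_H\to\infty$.

What a large $\gamma\tau_H$ always excludes is an eigenstate resembling one *prescribed* resonance state. For a normalized eigenvector $|j\rangle$ of $A$, Eq. (4) gives $\langle j|R|j\rangle=\rho_j$. Equations (5) and (15) then imply

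$$
\Big\langle\sum_k|\langle j|a_k\rangle|^4\Big\rangle
\le\frac{1+2/\beta}{N}\int_0^{2\pi}\frac{d\theta}{2\pi}\,\rho_j^2
=\Big(1+\frac2\beta\Big)\frac{\coth(\gamma_j/2)}{\tau_H}. \tag{18}
$$

Next we vary $M$ and the effective Planck constant $h_{\rm eff}$ together. Consider a transporting chain with tori $m=0,\dots,m_{\max}-1$, each described as above with its own rate $\gamma_m$. The total dimension is $n+N=M/h_{\rm eff}$, and $m_{\max}h_{\rm eff}\to A_{\rm reg}<1/2$ as $h_{\rm eff}\to0$. Following Ref. [3], assume that $h_{\rm eff}\ln\gamma_m+g(m/m_{\max})\to0$ uniformly, with $g$ continuous, strictly decreasing, and $g(1)=0$. If $h_{\rm eff}\ln M\to\sigma>0$, then

$$
P(W)\to f_{\rm reg}\,\delta(W-1)+(1-f_{\rm reg})\,\delta(W-W_{\rm ch}),\qquad
f_{\rm reg}=A_{\rm reg}\,g^{-1}(\sigma),\qquad
W_{\rm ch}=\frac{A_{\rm reg}-f_{\rm reg}}{1-f_{\rm reg}}, \tag{19}
$$

where $f_{\rm reg}=0$ for $\sigma\ge g(0)$. This establishes the logarithmic law of Ref. [3] for the ensemble (3). It also supplies the factor $1/(1-f_{\rm reg})$, which is absent there and is required by $\sum_kW_k=n$.

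To prove Eq. (19), call a torus inner if $g>\sigma+\delta$, outer if $g<\sigma-\delta$, and middle otherwise. Split $n$, $\rho$, $X$, and $W$ accordingly. Let $\delta\to0$ so slowly that $\gamma_m(n+N)\to0$ uniformly on the inner tori and $M\gamma_m\to\infty$ uniformly on the outer ones. The middle tori carry the total weight $n_{\rm mid}=o(N)$.

For the outer tori, Eq. (6) gives $\rho_{\rm out}=n_{\rm out}[1+o(1)]$, and each $\rho_j\le1+4/\gamma_j=o(N)$. By Eqs. (5) and (15),

$$
\Big\langle\sum_k\Big|W_{k,\rm out}-\frac{n_{\rm out}}N(1-W_k)\Big|\Big\rangle
=N\int\frac{d\theta}{2\pi}\Big\langle\Big|X_{\rm out}-\frac{n_{\rm out}}N\Big|\Big\rangle=o(N).
$$

For the inner tori we use the concave function $Q(y,z)=yz/(y+z)$, whose derivative in $z$ is at most one. Equation (15), Jensen's inequality, and the last step of Eq. (16) give

$$
\Big\langle\sum_kW_{k,\rm in}(1-W_{k,\rm in})\Big\rangle
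\le\int\frac{d\theta}{2\pi}\,Q(\rho_{\rm in},N+\rho_{\rm out}+\rho_{\rm mid})
\le n_{\rm mid}+\sum_{j\in\rm in}\sqrt{\gamma_j(n+N)}=o(N).
$$

So all but $o(N)$ states have $W_{\rm in}$ near 0 or 1. Since $\sum_kW_{k,\rm in}=n_{\rm in}$, the number near 1 is $n_{\rm in}+o(N)$. Almost all others satisfy $W=(n_{\rm out}/N)(1-W)+o(1)$, which is Eq. (19).

Our solution also determines the long-time behavior of wave packets. A random initial state in the sea has the time-averaged island weight $\mu/N$. Bittrich, Bäcker, and Ketzmerick [5] normalize it to its value at complete flooding, $f^\infty=(1+r)\langle\mu\rangle/M$. For one torus of a chain we obtain

$$
f^\infty=\frac{1+r}{r}\int_0^\infty ds\,e^{-s}\int_0^{2\pi}\frac{d\vartheta}{2\pi}
\left[1-\left(\frac{\cosh b-\cos\vartheta}{\cosh q-\cos\vartheta}\right)^{\beta/2}\right]. \tag{20}
$$

They observed a scaling with $v_{\rm eff}=(1+r)v$, which can now be examined. For $b\gg1$, Eq. (8) equals $e^{-\beta(q-b)/2}[1+O(e^{-b})]$. An integration by parts and the substitution $t=\beta(1+r)(q-b)/2r$ give, at fixed $r$,

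$$
f^\infty=\int_0^\infty dt\,\exp\left(-t-\frac{t^2}{2\beta\pi^2v_{\rm eff}^2}\right)+O(e^{-b}). \tag{21}
$$

In the opposite regime Eq. (10) gives

$$
\frac{f^\infty}{1+r}=\left\langle\xi\sqrt{\frac{\kappa}{\kappa+\xi}}\right\rangle+O(r\kappa), \tag{22}
$$

whose leading term is the single-doorway quantity of Ref. [8]. For $\beta=1$ it equals $\kappa^{3/2}e^{\kappa/4}[K_1(\kappa/4)-K_0(\kappa/4)]/\sqrt{8\pi}$.

The scaling with $v_{\rm eff}$ thus holds to leading order at weak coupling and to all orders at strong coupling. For $\beta=1$ the asymptotes are $\sqrt{2\pi}\,v_{\rm eff}$ and $1-1/(\pi^2v_{\rm eff}^2)$. They replace $\pi v_{\rm eff}$ and $1-1/(12v_{\rm eff}^2)$ from the $2\times2$ model [5]. The scaling is not exact, however: taking $r\to0$ first, Eq. (22) approaches one as $1-3/(2\pi^2v_{\rm eff}^2)$.

We close with the range of validity. The identity (14) and the bound (16) apply to every quantum map, including maps with localization. The results on the occurrence of flooding assume a circular ensemble for the sea. We have not proved that a given deterministic map satisfies this assumption, and it fails beyond the localization length [4]. Even then, Eq. (14) reduces flooding to the eigenvectors of $S(\theta)$ at fixed quasienergy, which offers a starting point for localized seas.

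---

*Appendix: the Hermitian model.* The model of Refs. [4,5] is $H=H_0+\mathcal V$. The diagonal matrix $H_0$ contains the $M$ equidistant levels $\varepsilon_l$ and the $N$ eigenphases $E_i$ of a circular ensemble, all taken in $[0,2\pi)$. The coupling $\mathcal V$ has off-diagonal blocks $V$ and $V^\dagger$. The entries of $V$ are independent centered Gaussians of variance $\gamma/N=(2\pi v/N)^2$, real for $\beta=1$ and complex for $\beta=2$. We show that for $M/N\to r$ the mean weight distribution in any closed subinterval of $(0,2\pi)$ converges weakly to Eq. (9).

Divide the subinterval into pieces $I=[\theta_0-w,\theta_0+w]$ with $w$ of order $N^{-1/4}$. All estimates below are uniform in $I$. Let $\Pi$ project on the levels of $H_0$ within $2w$ of $\theta_0$. Put $d(\omega)=1/\omega-\frac12\cot(\omega/2)$, which is smooth for $|\omega|<2\pi$, and $d_0=d(\theta_0-H_0)$. Let $\bar d$ be the average of $d(\theta_0-E)$ over $E\in[0,2\pi]$. Let $\Sigma$ equal $\gamma\bar d$ on the regular block and $\gamma\bar dM/N$ on the chaotic block.

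Outside an event of probability $o(w)$, the number of $E_i$ in every arc is within $O(N^{1/2})$ of its mean, and

$$
\|\mathcal V\|=O(N^{-1/2}),\qquad
\|\Pi(\mathcal Vd_0\mathcal V-\Sigma)\Pi\|=o(1/N),\qquad
\|\Pi'(VV^\dagger-\gamma)\Pi'\|=o(1/N). \tag{A1}
$$

Here $\Pi'$ projects on the regular levels in any arc of length $4w$.

The counting statement follows from the $O(\ln N)$ number variance [17] and Chebyshev's inequality on a grid of mesh $N^{-1/2}$. It fails with probability $O(N^{-1/2}\ln N)$, and it lets us replace the block traces of $d_0$ by $M\bar d$ and $N\bar d$. Equation (A1) then follows from standard Gaussian estimates [18]. For a standard Gaussian $L\times N$ matrix $Z$ with $L=O(N)$ and a fixed bounded diagonal $d$, one has $\|ZdZ^\dagger-\operatorname{tr}d\|=O(\sqrt{NL})$ except with probability $2e^{-L}$. The projectors have rank $L$ of order $Nw$. The exceptional event changes mean counts in $I$ by $o(Nw)$ and can be ignored.

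We compare $H$ with

$$
\tilde U=e^{iH_1/2}\,\frac{1+i\mathcal V/2}{1-i\mathcal V/2}\,e^{iH_1/2},\qquad H_1=H_0+\Sigma .
$$

The law of $V$ is invariant under orthogonal or unitary rotations of the sea. Up to a block-diagonal conjugation, $\tilde U$ is therefore distributed as the ensemble (3), with an independent random $U$ built from $V$.

The regular block is $A=A_0+\Delta$, where $A_0$ describes the ideal chain with shifted $\alpha$. By Eq. (A1), $\|\Delta\|=O(1/N)$ and $\|\Pi'\Delta\Pi'\|=o(1/N)$. Let $\mathcal G=(e^{i\theta}-A_0)^{-1}$ and center $\Pi'$ at $\theta$. The Hilbert–Schmidt norms of $\mathcal G$ and $\mathcal G(1-\Pi')$ are $O(N)$ and $o(N)$, respectively. Hence $\mathcal G\Delta\mathcal G$ has trace norm $o(N)$. In particular $\|(\mathcal G\Delta)^2\|\to0$, so $1-\mathcal G\Delta$ has a bounded inverse, and

$$
(e^{i\theta}-A)^{-1}-\mathcal G=(1-\mathcal G\Delta)^{-1}\mathcal G\Delta\mathcal G
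$$

also has trace norm $o(N)$. By Eq. (4) and Lidskii's inequality [12], the ordered $\tau_i/N$ differ from those of the ideal chain by $o(1)$ in $\ell^1$. Since $I$ contains many periods $2\pi/M$, Eq. (15) shows that the weights of $\tilde U$ in $I$ follow Eq. (9) in the limit. Moreover $\rho=O(N)$.

Next we show that few eigenphases of $\tilde U$ in $I$ have a neighbor within $\eta/N$, for small fixed $\eta$. Order the branches in Eq. (13) increasingly, with $\phi_{j+N}=\phi_j+2\pi$. The eigenstate $(j,\theta)$ has such a neighbor to its right only if $\phi_{j-1}(\theta+\eta/N)\ge\phi_j(\theta)$.

The increments of all $N$ branches over this step sum to $\int(N+\rho)\,d\theta=O(\eta)$. So only $O(\sqrt\eta\,N)$ of them exceed $\sqrt\eta/N$. At fixed $\theta$ the $\phi_j$ are eigenphases of a circular ensemble, whose rescaled pair correlation is bounded [19]. On average, only $O(\sqrt\eta\,N)$ of their spacings are below $\sqrt\eta/N$. Left neighbors are treated in the same way. We now use the change of variables in Eq. (14), the Cauchy–Schwarz inequality, and $\langle(1+X)^2\rangle=O(1)$. The number $k$ of non-isolated eigenphases in $I$ then has mean $O(\eta^{1/4}Nw)$.

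It remains to transfer the eigenstates to $H$. Let $\tilde U\Phi=e^{i\theta}\Phi$ with $\theta\in I$ and $\|\Phi\|=1$. Put $\omega=\theta-H_1$ and $\chi=(1-i\mathcal V/2)^{-1}e^{iH_1/2}\Phi$. The eigenvalue equation reads $2\sin(\omega/2)\chi=\cos(\omega/2)\mathcal V\chi$, that is,

$$
\omega\chi=[1-\omega\,d(\omega)]\,\mathcal V\chi .
$$

Hence $\|(1-\Pi)\chi\|=O(\|\mathcal V\|/w)\to0$. The vector $\Psi=\chi+d(\omega)\mathcal V\chi$ satisfies $\omega\Psi=\mathcal V\chi$. Since $\|d(\omega)-d_0\|=O(w)$, its residual is

$$
\Xi\equiv(\theta-H)\Psi=(\Sigma-\mathcal Vd_0\mathcal V)\chi+o(1/N).
$$

By Eq. (A1), $\|\Xi\|=O(1/N)$ and $\|\Pi\,\Xi\|=o(1/N)$. The corrected vector $\Psi'=\Psi-(\theta-H_0)^{-1}(1-\Pi)\Xi$ thus obeys

$$
\|(\theta-H)\Psi'\|\le\|\Pi\,\Xi\|+\|\mathcal V\|\,\|\Xi\|/w=o(1/N).
$$

It differs from $e^{iH_1/2}\Phi$ by $o(1)$, so it has the weight of $\Phi$ up to $o(1)$.

Both $H$ and $\tilde U$ have $(M+N)w/\pi+o(Nw)$ levels in $I$, because the coupling moves levels by at most $O(N^{-1/2})\ll w$. The intervals of half-width $\eta/2N$ around the isolated eigenphases are disjoint, and each contains an eigenvalue of $H$. At most $k+o(Nw)$ of them can contain a second one. For all others, the spectral theorem places $\Psi'$ within $o(1)$ of an eigenvector of $H$.

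For Lipschitz $F$, the sums of $F(W)$ over the levels of $H$ and of $\tilde U$ in $I$ therefore differ by $O(k)+o(Nw)$. Averaging, summing over $I$, and letting first $N\to\infty$ and then $\eta\to0$ completes the proof.

---

[1] I. C. Percival, J. Phys. B **6**, L229 (1973); M. V. Berry, J. Phys. A **10**, 2083 (1977).

[2] L. Hufnagel, R. Ketzmerick, M.-F. Otto, and H. Schanz, Phys. Rev. Lett. **89**, 154101 (2002).

[3] A. Bäcker, R. Ketzmerick, and A. G. Monastra, Phys. Rev. Lett. **94**, 054102 (2005).

[4] A. Bäcker, R. Ketzmerick, and A. G. Monastra, Phys. Rev. E **75**, 066204 (2007).

[5] L. Bittrich, A. Bäcker, and R. Ketzmerick, Phys. Rev. E **89**, 032922 (2014). For non-transporting islands this paper refers to earlier work by Bittrich (2010), which we have not consulted.

[6] T. Rudolf, N. Mertig, S. Löck, and A. Bäcker, Phys. Rev. E **85**, 036213 (2012).

[7] H. Kohler, T. Guhr, and S. Åberg, arXiv:1001.1420.

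[8] H. Kohler, H.-J. Sommers, and S. Åberg, J. Phys. A **43**, 215102 (2010).

[9] E. Doron and U. Smilansky, Nonlinearity **5**, 1055 (1992).

[10] G. Berkolaiko and B. Winn, Trans. Amer. Math. Soc. **362**, 6261 (2010), use a related change of variables for quantum graphs.

[11] F. T. Smith, Phys. Rev. **118**, 349 (1960).

[12] T. Kato, *Perturbation Theory for Linear Operators* (Springer, 1966), Chap. II.

[13] P. W. Brouwer, K. M. Frahm, and C. W. J. Beenakker, Phys. Rev. Lett. **78**, 4737 (1997).

[14] For matrix versions of Aleksandrov's formula see R. T. W. Martin, arXiv:1107.3439, and C. Liaw and S. Treil, arXiv:1806.08856.

[15] R. Jozsa, D. Robb, and W. K. Wootters, Phys. Rev. A **49**, 668 (1994).

[16] E. Bogomolny, arXiv:1608.07044; E. Bogomolny and M. Sieber, Phys. Rev. E **98**, 032139 (2018). For a Kac–Rice approach to the Rosenzweig–Porter model see Y. V. Fyodorov, M. Shcherbina, and T. Shcherbina, arXiv:2611.12858.

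[17] J. Najnudel and B. Virág, arXiv:1904.00858.

[18] R. Vershynin, *High-Dimensional Probability* (Cambridge University Press, 2018), Secs. 2.8 and 4.4 (Bernstein's inequality and nets).

[19] M. L. Mehta, *Random Matrices*, 3rd ed. (Elsevier, 2004).
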